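\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Minkowski units of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l/\Q$ be a finite Galois extension with unit rank $r$. Akhtari and Vaaler showed that the
group generated by any $r$ independent units contains a Minkowski unit whose Weil height is at
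most twice the sum of the heights of the generators. We replace the factor $2$ by $1$, which is
best possible. We then show that the group contains a Minkowski unit whose height is $o(r)$ times
the largest height of a generator, uniformly in $l$. For abelian fields our factor is
$O(r\log\log r/\log r)$, and real multiquadratic fields show that this order is exact. The upper
bounds hold in every Galois stable group of units. As a consequence we remove the relative
degree from the known bound for relative Minkowski units.
\end{abstract}
\maketitle

\section{Introduction}

Let $l/\Q$ be a finite Galois extension with group $G = \Aut(l/\Q)$, and let
\[
F_l = O_l^{\times}/\Tor\bigl(O_l^{\times}\bigr)
\]
be its group of units modulo roots of unity. This is a free abelian group, whose rank $r(l)$ we
suppose to be positive. The group $G$ acts on $F_l$, and the absolute logarithmic Weil height $h$
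is well defined on $F_l$. An element of $F_l$ is a {\it Minkowski unit} if its conjugates
generate a subgroup of finite index. Such elements exist by a theorem of Minkowski \cite{Min}.

Akhtari and Vaaler \cite[Theorem 1.1]{AV} gave a quantitative form of that theorem. Let $r = r(l)$,
and let $\eta_1, \dots, \eta_r$ be multiplicatively independent in $F_l$. They proved that the
group $\aA = \langle \eta_1, \dots, \eta_r\rangle$ contains a Minkowski unit $\beta$ with
\begin{equation}\label{av1}
h(\beta) \le 2\sum_{j=1}^r h(\eta_j),
\end{equation}
and that the group $\bB$ generated by the conjugates of $\beta$ satisfies
\begin{equation}\label{av2}
\Reg(l)[F_l : \bB] \le \bigl([l:\Q]h(\beta)\bigr)^r.
\end{equation}
The proof of (\ref{av2}) applies to every Minkowski unit, so any improvement of (\ref{av1}) also
improves the resulting bound for the index. In this paper we find the best constant in
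(\ref{av1}), and we study how the bound must grow with $r$.

It costs nothing to work in a subgroup $E \subseteq F_l$ that is stable under $G$. From now on
$r \ge 1$ denotes the rank of $E$, and $\beta \in E$ is a {\it Minkowski unit for} $E$ if its
conjugates generate a group of rank $r$. Among the irreducible characters of $G$ that occur in
$E \otimes \C$, choose representatives $\chi_1, \dots, \chi_I$ for the classes of algebraically
conjugate characters. Let
\[
m_1 \ge m_2 \ge \cdots \ge m_I \ge 1
\]
be their multiplicities, and put $m = m_1 + \cdots + m_I$. Then $m \le r$ and $m_i \le \chi_i(1)$.

\begin{theorem}\label{main1}
Let $\eta_1, \dots, \eta_r$ be multiplicatively independent elements of $E$, arranged so that
$h(\eta_1) \ge \cdots \ge h(\eta_r)$, and let $\aA$ be the group they generate. Then $\aA$
contains a Minkowski unit $\beta$ for $E$ such that
\begin{equation}\label{new1}
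h(\beta) \le \sum_{j=1}^{m} h(\eta_j).
\end{equation}
\end{theorem}

The right side of (\ref{new1}) is at most half that of (\ref{av1}), and it often has far fewer
terms. For example, if $G$ is cyclic then $m$ is less than the number of divisors of $|G|$.

For the units of a real multiquadratic field, however, we have $m = r$. If the heights $h(\eta_j)$
are of similar size, then (\ref{new1}) still grows linearly with $r$. Our main result shows that
linear growth is never needed. For $r \ge 3$ write
\[
\delta(r) = \frac{\log\log r}{\log r}.
\]

\begin{theorem}\label{main2}
There is an absolute constant $C$ with the following property. If $r \ge 3$ and $\aA$ is as in
Theorem {\rm \ref{main1}}, then $\aA$ contains a Minkowski unit $\beta$ for $E$ such that
\begin{equation}\label{new2}
h(\beta) \le C r \min\Bigl\{m_1\delta(r), \sqrt{\delta(r)}\Bigr\} \max_j h(\eta_j).
\end{equation}
In particular, if $l/\Q$ is abelian then
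\begin{equation}\label{new3}
h(\beta) \le C\,\frac{r\log\log r}{\log r}\, \max_j h(\eta_j).
\end{equation}
\end{theorem}

Since $m_1$ is at most the index of any abelian subgroup of $G$, a bound of the order
(\ref{new3}) holds whenever $G$ has an abelian subgroup of bounded index. Theorem \ref{main2} is a
consequence of the more precise Theorem \ref{precise}. The next result shows that the constant in
(\ref{new1}) and the order of magnitude in (\ref{new3}) are both exact.

\begin{theorem}\label{main3}
Let $E = F_l$.
\begin{itemize}
\item[(i)] Suppose that $l$ contains a real quadratic field, and let $\ep > 0$. Then there are
independent units $\eta_1, \dots, \eta_r$ such that every Minkowski unit $\beta$ in
$\langle \eta_1, \dots, \eta_r\rangle$ satisfies
\[
h(\beta) \ge (1-\ep)\sum_{j=1}^r h(\eta_j).
\]
\item[(ii)] Suppose that $l$ is a real multiquadratic field of degree at least $4$. Then there are
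independent units $\eta_1, \dots, \eta_r$ such that every Minkowski unit $\beta$ in
$\langle \eta_1, \dots, \eta_r\rangle$ satisfies
\[
h(\beta) \ge c\,\frac{r\log\log r}{\log r}\, \max_j h(\eta_j),
\]
where $c > 0$ is an absolute constant.
\end{itemize}
\end{theorem}

Two questions are left open. We do not know whether (\ref{new3}) holds for all Galois groups; in
that generality our upper and lower bounds differ by a factor $\delta(r)^{-1/2}$. Also, Theorem
\ref{main3} uses the freedom to choose $\aA$, and does not exclude better bounds when $\aA = F_l$.
We note too that the unit in (\ref{av1}) is constructed so as to be less than $1$ at all but one
archimedean place. Our units need not have that property.

Now let $k \subseteq l$ be Galois over $\Q$, and let $E_{l/k}$ be the group of relative units, that
is, the kernel of the norm from $F_l$ to $F_k$. It is stable under $G$ and has rank $r(l) - r(k)$,
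so Theorems \ref{main1} and \ref{main2} apply to it. In \cite[Theorem 1.2]{AV} the height of a
Minkowski unit for $E_{l/k}$ is bounded by the sum of the heights of a basis of $F_l$, multiplied by
$4([l:k]-1)$ if $l$ is totally real, and by $8([l:k]-1)$ otherwise. Both factors can be replaced by $2$.

\begin{theorem}\label{main4}
Let $k \subseteq l$ be Galois over $\Q$, with $r(k) < r(l)$. Let $\eta_1, \dots, \eta_{r(l)}$ be
multiplicatively independent in $F_l$, arranged in order of decreasing height. Then there is a
Minkowski unit $\gamma$ for $E_{l/k}$ such that
\[
h(\gamma) \le 2\sum_{j=1}^{r(l)-r(k)} h(\eta_j).
\]
\end{theorem}

We know of no earlier improvement of (\ref{av1}). Johnston and Torzewski \cite{JT} found Minkowski
units for which $[F_l : \bB]$ is bounded in terms of $G$ alone, but that statement does not involve
the height. Closer to our work are the effective normal basis theorems of Fukshansky and Jeong
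\cite{FJ} and of Autissier \cite{Aut}. Autissier uses a lemma of Gaudron and R\'emond \cite{GR}
(see \cite[Proposition 3]{Aut}): outside a hypersurface of degree $d$ there is a lattice point
whose norm is at most $d$ times the last successive minimum. Applied to the hypersurface of section
\ref{functions}, that lemma gives $h(\beta) \le m\max_j h(\eta_j)$. Theorem \ref{main1} is a
refinement of this argument, while Theorem \ref{main2} requires a different one.

Here is an outline of the proof of Theorem \ref{main2}. In section \ref{functions} we attach to
each $\chi_i$ a determinant $P_i$ of degree $m_i$, so that a unit at which no $P_i$ vanishes is a
Minkowski unit. In section \ref{approx} we use the box principle to find a point of $\aA$ of small
height that is far from the zeros of all but $O(r\delta(r))$ of these determinants. In section
\ref{exist} we move this point off the zeros of the remaining ones, at a cost proportional to their
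total degree. The difficulty is to do so without meeting a zero of one of the others. For this we
use a rank argument, Lemma \ref{rank}, which allows us to discard almost half of the available
moves. Theorems \ref{main1}, \ref{main3} and \ref{main4} are proved in sections \ref{best},
\ref{lower} and \ref{relative}. All implied constants are absolute.

\section{Preliminary lemmas}

This section contains four lemmas on polynomials. For $x \in \R^r$ we write
$|x| = \sum_j |x_j|$. Let $\N = \{0, 1, 2, \dots\}$, and let $e_1, \dots, e_r$ be the standard basis
of $\R^r$. For $a, b \in \N^r$ the relation $b \le a$ is understood coordinatewise, and for
$\ep \in \{\pm 1\}^r$ we put $\ep a = (\ep_1a_1, \dots, \ep_ra_r)$. We write $\partial^a$ for the
partial derivative of order $a$, and $T_jf(x) = f(x + e_j)$.

We order the monomials of $\C[x_1, \dots, x_r]$ lexicographically, comparing first the exponents of
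$x_r$, then those of $x_{r-1}$, and so on. The {\it leading exponent} of $f \ne 0$ is the exponent of
its largest monomial. If $f$ has leading exponent $a$ and $c \le a$, then $\partial^cf$ has leading
exponent $a - c$. Part (i) of the first lemma is a form of Alon's Combinatorial Nullstellensatz
\cite{Alon}.

\begin{lemma}\label{leading}
Let $f \ne 0$ have leading exponent $a$.
\begin{itemize}
\item[(i)] For each $\ep \in \{\pm1\}^r$ there is $b \in \N^r$ with $b \le a$ and $f(\ep b) \ne 0$.
\item[(ii)] Let $y_1, \dots, y_r$ be linearly independent linear forms. Suppose that $f$, written as
a polynomial in $y_1, \dots, y_r$, has degree at most $1$ in each of them. Then
$a_1 + \cdots + a_t \le t$ for $t = 1, \dots, r$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $\prod_j (T_j^{\ep_j} - 1)^{a_j}$ annihilates $x^b$ unless $b \ge a$, and it maps $x^a$ to
a nonzero constant. Hence it maps $f$ to a nonzero constant. Evaluating at $0$ gives (i).

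For (ii), let $g = \partial_{t+1}^{a_{t+1}} \cdots \partial_r^{a_r} f$. By the choice of ordering, $g$
depends only on $x_1, \dots, x_t$, and it contains the monomial $x_1^{a_1}\cdots x_t^{a_t}$. Like $f$,
it has degree at most $1$ in each $y_j$. Choose $r - t$ of the forms $y_j$ which together with
$x_1, \dots, x_t$ are linearly independent, and restrict $g$ to the subspace where they vanish. On
that subspace $x_1, \dots, x_t$ are coordinates, and $g$ is a polynomial of degree at most $1$ in each of
the remaining $t$ forms. Therefore $\deg g \le t$.
\end{proof}

For $Q \ne 0$ let $\D(Q)$ be the vector space spanned by $Q$ and its partial derivatives of all
orders. It is also the span of the translates of $Q$. Let $\B(Q)$ be the set of leading exponents
of the nonzero elements of $\D(Q)$. Then $\B(Q)$ has $\dim \D(Q)$ elements, and if $a \in \B(Q)$ and
$b \le a$, then $b \in \B(Q)$. Leading monomials of derivatives were used to find nonzero values of
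polynomials by Forbes and Shpilka \cite{FS}. We combine them with a rank argument of the kind
used by Croot, Lev and Pach \cite{CLP}.

\begin{lemma}\label{rank}
Let $\ep \in \{\pm1\}^r$, and let $\Omega \subseteq \ep\B(Q)$ contain more than half of the points of
$\ep\B(Q)$. Then for each $x \in \R^r$ there are $\xi, \xi' \in \Omega$ such that
$Q(x + \xi + \xi') \ne 0$.
\end{lemma}

\begin{proof}
Put $X = \ep\B(Q)$. By Lemma \ref{leading}(i), no nonzero element of $\D(Q)$ vanishes on $X$. Comparing
dimensions, we see that restriction to $X$ is an isomorphism $\D(Q) \to \C^X$.

We claim that the matrix $\bigl(Q(x + \xi + \xi')\bigr)_{\xi, \xi' \in X}$ is nonsingular. Suppose that
$(c_{\xi'})$ is in its kernel. Then the polynomial
\[
y \mapsto \sum_{\xi' \in X} c_{\xi'}Q(x + y + \xi')
\]
belongs to $\D(Q)$ and vanishes on $X$, so it is zero. Thus $\sum c_{\xi'}f(\xi') = 0$ for every
translate $f$ of $Q$, and so for every $f$ in $\D(Q)$. It follows that each $c_{\xi'}$ is zero, as
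claimed. A nonsingular matrix cannot have a square zero submatrix of more than half its order, and
the lemma follows.
\end{proof}

We say that $Q \in \C[x_1, \dots, x_r]$ is a {\it product of independent determinants} if
$Q = \prod_i \det M_i$, where the $M_i$ are square matrices whose entries, taken all together, are
linearly independent linear forms. The empty product is allowed. For $c \in \N^r$ put
\[
\rho(c, Q) = \frac{\dim \partial^c\D(Q)}{\dim \D(Q)}.
\]

\begin{lemma}\label{density}
Let $Q$ be a product of independent determinants, and let $c \in \N^r$.
\begin{itemize}
\item[(i)] We have $\rho(c, Q) \le 2\exp\bigl(-|c|^2/(2r)\bigr)$.
\item[(ii)] If $Q_1$ is the product of some of the determinants in $Q$, then
$\rho(c, Q_1) \le \rho(c, Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $n = \deg Q$ is positive; clearly $n \le r$. The entries of the matrices are part
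of a coordinate system, so $\D(Q)$ is the tensor product of the spaces $\D(\det M_i)$. If $M_i$ has
order $d_i$, then its minors form a basis of $\D(\det M_i)$, and $\binom{d_i}{t}^2$ of them have
degree $t$. Thus $\D(Q)$ has a homogeneous basis in which the degree $D$ of a random element is a
sum of independent variables $D_i$. Here $D_i$ is distributed as the number of white balls among
$d_i$ balls drawn without replacement from $d_i$ white and $d_i$ black balls.

By \cite[Theorem 4]{Hoe}, drawing with replacement does not decrease the mean of a convex function of
this number. Hence the mean of $\exp(\lambda(D - n/2))$ is at most
$\cosh(\lambda/2)^n \le \exp(\lambda^2n/8)$ for real $\lambda$. Taking $\lambda = \pm 2|c|/n$, we find
that each of the events
\[
D \ge \tfrac12(n + |c|) \quad\text{and}\quad D \le \tfrac12(n - |c|)
\]
has probability at most $\exp(-|c|^2/(2n))$. The operator $\partial^c$ maps every basis element
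outside the first event into the span of the basis elements in the second. This proves (i).

For (ii), write $Q = Q_1Q_2$, and filter $\D(Q) = \D(Q_1) \otimes \D(Q_2)$ by the degree of the second
factor. By Leibniz's rule $\partial^c$ is block triangular, with diagonal part
$\partial^c \otimes \mathrm{id}$. Its rank is therefore at least
$\dim \partial^c\D(Q_1) \cdot \dim \D(Q_2)$.
\end{proof}

The last lemma is an elementary instance of Kane's principle \cite{Kane} that a polynomial in
Gaussian variables is rarely much smaller than its derivatives.

\begin{lemma}\label{tube}
Let $d, n \ge 1$ and $\theta > 0$. Let $f \ne 0$ be a complex polynomial of degree at most $d$ on $\R^n$,
and let $X$ be a standard Gaussian vector in $\R^n$. The probability that $f$ has a zero in $\R^n$
within Euclidean distance $\theta$ of $X$ is at most $2d^2(n+1)^{d+1}\theta$.
\end{lemma}

\begin{proof}
Put $\Theta = (2\theta\sqrt n)^{-1}$. Let $g \ne 0$ have degree at most $d$, and fix all coordinates
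except $x_j$. Almost surely $g$ remains a nonzero polynomial in $x_j$, and then
$\partial_jg/g = \sum_\zeta (x_j - \zeta)^{-1}$, summed over its roots. The inequality
$|\partial_jg| > \Theta|g|$ forces $x_j$ to lie within $d/\Theta$ of a root, so it holds at $X$ with
probability at most $d^2/\Theta$.

Apply this to every $j$ and every nonzero derivative $g$ of $f$ of order less than $d$. There are at
most $(n+1)^d$ such pairs. So outside an event of probability at most $(n+1)^dd^2/\Theta$, we have
$f(X) \ne 0$ and $|\partial^af(X)| \le \Theta^{|a|}|f(X)|$ for all $a$. If $y$ has Euclidean length at
most $\theta$, then $\Theta|y| \le \frac12$, and Taylor's formula gives
\[
|f(X + y) - f(X)| \le (e^{1/2} - 1)|f(X)| < |f(X)|. \qedhere
\]
\end{proof}

\section{Functions on the Galois group}\label{functions}

The group $G$ acts on functions $f : G \to \C$ by $(\sigma f)(g) = f(\sigma^{-1}g)$. The norms
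$\|f\|_1 \le \|f\|_2$ and the inner product $\langle\ ,\ \rangle$ are taken with respect to the uniform
probability measure on $G$. We regard $l$ as a subfield of $\C$, and for $\alpha \in F_l$ we put
\[
f_\alpha(g) = \log\bigl|g^{-1}(\alpha)\bigr|.
\]
Then $f_{\sigma(\alpha)} = \sigma f_\alpha$, and the product formula gives
\begin{equation}\label{height}
2h(\alpha) = \|f_\alpha\|_1.
\end{equation}
By Dirichlet's unit theorem, $\alpha \mapsto f_\alpha$ maps $E$ isomorphically onto a lattice in a real
vector space $V$ of dimension $r$. Let $V_\Q$ and $V_\C$ be the rational and complex spans of this
lattice. Thus $V_\C \cong E \otimes \C$ is a submodule of the regular representation, which explains the
inequality $m_i \le \chi_i(1)$.

Let $q_i = \chi_i(1)[\Q(\chi_i) : \Q]$, and let $\kappa_i = \sum_\chi \chi(1)\overline{\chi}$, where
$\chi$ runs over the algebraic conjugates of $\chi_i$. The function $\kappa_i$ has rational values. The
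operator
\[
(\pi_if)(g) = \frac{1}{|G|}\sum_{\tau \in G} f(\tau)\kappa_i(g\tau^{-1})
\]
is the orthogonal projection onto the sum of the isotypic components of these characters. Put
$V_i = \pi_iV$. Conjugate characters have equal multiplicities in a representation defined over $\Q$.
Hence $V$ is the orthogonal sum of $V_1, \dots, V_I$, and
\begin{equation}\label{dims}
\dim V_i = q_im_i, \qquad m_i \le q_i, \qquad \sum_{i=1}^I q_im_i = r.
\end{equation}
The orthogonality of characters gives $\|\kappa_i\|_2 \le q_i$. By the triangle inequality,
\begin{equation}\label{young}
\|\pi_if\|_2 \le q_i\|f\|_1.
\end{equation}

\begin{lemma}\label{criterion}
There are matrices $M_1, \dots, M_I$, of orders $m_1, \dots, m_I$, whose entries taken together are
linearly independent linear forms on $V_\C$, such that the polynomials $P_i = \det M_i$ have the
following properties.
\begin{itemize}
\item[(i)] We have $P_i(f) = P_i(\pi_if)$ for all $f \in V$.
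\item[(ii)] If $\beta \in E$ and $P_i(f_\beta) \ne 0$ for each $i$, then $\beta$ is a Minkowski unit for $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify the $\chi_i$-isotypic component of $V_\C$ with the space of $\chi_i(1) \times m_i$ matrices, on
which $\C[G]$ acts by left multiplication through the full algebra of square matrices. Let $M_i(f)$
consist of the first $m_i$ rows of the component of $f$. The independence of the entries and (i) are
clear.

If $P_i(f_\beta) \ne 0$, then the component of $f_\beta$ has rank $m_i$, and so $\C[G]f_\beta$ contains the
whole $\chi_i$-isotypic component. The module $\C[G]f_\beta$ is defined over $\Q$, so each conjugate of
$\chi_i$ also occurs in it with multiplicity $m_i$. If this holds for every $i$, then
$\C[G]f_\beta = V_\C$.
\end{proof}

\section{Minkowski units I: The best constant}\label{best}

In this and the next two sections we fix independent units $\eta_1, \dots, \eta_r$ in $E$. We put
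\[
H = \max_j h(\eta_j), \qquad u_j = \frac{f_{\eta_j}}{2H}, \qquad Ax = \sum_{j=1}^r x_ju_j.
\]
Then $A : \R^r \to V$ is an isomorphism, and $\|Ax\|_1 \le |x|$. For $x \in \Z^r$ the unit
$\eta^x = \prod_j \eta_j^{x_j}$ belongs to $\aA$ and has height $H\|Ax\|_1$. Each $P_i$ is homogeneous,
so $\eta^x$ is a Minkowski unit for $E$ provided that $P_i(Ax) \ne 0$ for every $i$.

\begin{proof}[Proof of Theorem \ref{main1}]
The polynomial $P(x) = \prod_i P_i(Ax)$ is nonzero and homogeneous of degree $m$. It has degree at most
$1$ in each entry of the matrices $M_i(Ax)$, and these entries can be completed to a basis of linear
forms. By Lemma \ref{leading}, its leading exponent $a$ satisfies
\[
a_1 + \cdots + a_t \le \min\{t, m\} \quad\text{for } t = 1, \dots, r,
\]
and there is $b \in \N^r$ with $b \le a$ and $P(b) \ne 0$. Then $\beta = \eta^b$ is a Minkowski unit for
$E$. Write $h_j = h(\eta_j)$ and $h_{r+1} = 0$. Summation by parts gives
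\[
h(\beta) \le \sum_{j=1}^r a_jh_j \le \sum_{t=1}^r \min\{t, m\}(h_t - h_{t+1}) = \sum_{j=1}^m h_j. \qedhere
\]
\end{proof}

\section{Minkowski units II: An approximate solution}\label{approx}

In this section we assume that $r$ exceeds a sufficiently large absolute constant. We set
\[
L = \frac{\log r}{1000\log\log r}, \qquad Y = r^{2/5}, \qquad \theta = r^{-1/20}, \qquad
K = \lceil r^{1/10}\rceil,
\]
and we let $S$ be the set of indices $i$ with $q_i \le L$. By (\ref{dims}), at most
$r/L = 1000r\delta(r)$ indices lie outside $S$. For $i \in S$, (\ref{dims}) and (\ref{young}) give
\begin{equation}\label{small}
m_i \le L, \qquad \dim V_i \le L^2, \qquad \|\pi_iu_j\|_2 \le L.
\end{equation}

Given $s = (s_1, \dots, s_r)$ with $s_j \ge 0$, and $i \in S$, define a positive definite operator on
$V_i$ by
\[
\Sigma_i f = Y^2f + \sum_{j=1}^r s_j^2\langle f, \pi_iu_j\rangle\pi_iu_j.
\]
Define also a seminorm on $V$ by
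\[
N_i(f) = \langle\Sigma_i^{-1}\pi_if, \pi_if\rangle^{1/2}.
\]
We will measure the distance to the zeros of $P_i$ by means of $N_i$. First we choose $s$ so that each
$u_j$ is short for most of these seminorms.

\begin{lemma}\label{weights}
There is a choice of $s$ such that $|s| \le 2r/\log r$ and
\begin{equation}\label{columns}
\sum_{i \in S} N_i(u_j) \le 3(\log r)^2 \quad\text{for } j = 1, \dots, r.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
\Phi(s) = \sum_{i \in S}\log\det\Sigma_i - |s|\log r
\]
tends to $-\infty$ as $|s| \to \infty$. Choose $s$ where it is greatest. The derivative of $\Phi(ts)$
vanishes at $t = 1$, and so
\[
|s|\log r = 2\sum_{i \in S}\tr\bigl(\mathrm{id} - Y^2\Sigma_i^{-1}\bigr) \le 2r.
\]
Increasing $s_j$ by $t > 0$ multiplies $\det\Sigma_i$ by at least $1 + t^2N_i(u_j)^2$. Therefore
\[
\sum_{i \in S}\log\bigl(1 + t^2N_i(u_j)^2\bigr) \le t\log r.
\]
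If $b > 0$ is the $n$th largest of the numbers $N_i(u_j)$, $i \in S$, then the choice $t = 1/b$ gives
$b \le (\log r)/(n\log 2)$. Summing over $n \le r$ proves (\ref{columns}).
\end{proof}

We fix this choice of $s$. Let $S_1$ be the set of $i \in S$ with $\sum_j N_i(u_j) \le (\log r)^3$. By
(\ref{columns}), at most $3r/\log r$ elements of $S$ lie outside $S_1$.

\begin{lemma}\label{deviation}
Let $\xi$ be a random vector in $\R^r$ whose coordinates are independent, have mean zero, and are at
most $K$ in absolute value. Then with probability at least $1 - 1/r$ we have $N_i(A\xi) \le \theta/6$
for every $i \in S_1$.
\end{lemma}

\begin{proof}
By (\ref{small}) we have $N_i(u_j) \le L/Y$. So for $i \in S_1$,
\[
\sum_{j=1}^r N_i(u_j)^2 \le LY^{-1}(\log r)^3 \le r^{-39/100}.
\]
Take a basis of $V_i$ that is orthonormal for $N_i$. Each coordinate of $\pi_iA\xi$ has the form
$\sum_j a_j\xi_j$ with $\sum_j a_j^2 \le r^{-39/100}$. By Hoeffding's inequality \cite[Theorem 2]{Hoe},
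such a sum exceeds $t$ in absolute value with probability at most
$2\exp\bigl(-t^2/(2K^2\sum_j a_j^2)\bigr)$. For $t = \theta/(6L)$ this is at most
\[
2\exp\bigl(-r^{9/100}/(288L^2)\bigr) \le r^{-2}.
\]
There are at most $r$ coordinates in all, and at most $L^2$ for each $i$. The lemma follows.
\end{proof}

\begin{lemma}\label{most}
There is a point $x \in \Z^r$ with $\|Ax\|_1 \le 16r/\log r$, and a set $S_0 \subseteq S_1$ that contains
all but $O(r\delta(r))$ of the indices $1, \dots, I$, such that
\begin{equation}\label{robust}
P_i(Ax + f) \ne 0 \quad\text{whenever } i \in S_0,\ f \in V,\text{ and } N_i(f) \le 5\theta/6.
\end{equation}
\end{lemma}

\begin{proof}
Let $w \in \R^r$ have independent centered Gaussian coordinates with variances $s_j^2$. Independently,
let $z$ be a centered Gaussian vector in $V$ with covariance $Y^2\,\mathrm{id}$. For $i \in S$ the vector
$\pi_i(Aw + z)$ has covariance $\Sigma_i$, so it is a standard Gaussian vector for the norm $N_i$ on $V_i$.
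Call $i$ {\it bad} if $P_i$ has a zero in $V_i$ within $N_i$-distance $\theta$ of this vector. By Lemma
\ref{tube} and (\ref{small}), the probability that $i$ is bad is at most
\[
2L^2(L^2+1)^{L+1}\theta \le 2L^2(\log r)^2r^{1/500}\theta \le r^{-1/25}.
\]

We first choose $w$. Let $p_i(w)$ be the conditional probability that $i$ is bad. The expected number of
$i \in S$ with $p_i(w) > r^{-1/50}$ is at most $r^{49/50}$, and the mean of $|w|$ is at most $2r/\log r$.
So we can fix $w$ with $|w| \le 6r/\log r$ in such a way that
\[
S_2 = \{i \in S_1 : p_i(w) \le r^{-1/50}\}
\]
omits at most $3r^{49/50}$ elements of $S_1$.

Next we choose $z$. The vectors $\pi_iz$ are independent. Hence the probability that at least
$100r\delta(r)$ elements of $S_2$ are bad is at most
\begin{equation}\label{prob1}
2^rr^{-2r\delta(r)} = 2^r(\log r)^{-2r}.
\end{equation}
The mean of $\exp\bigl(\|z\|_2^2/(4Y^2)\bigr)$ is $2^{r/2}$. So the probability that
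$\|z\|_2 > Y\sqrt r\log r$ is at most
\begin{equation}\label{prob2}
2^{r/2}\exp\bigl(-\tfrac14r(\log r)^2\bigr).
\end{equation}
On the other hand, we may write $z = z' - z''$ with $z'$ and $z''$ independent and identically
distributed. Divide $\R^r/\Z^r$ into $\lceil\log r\rceil^r$ equal cubes. By the Cauchy--Schwarz
inequality, $A^{-1}z'$ and $A^{-1}z''$ fall in the same cube with probability at least $(2\log r)^{-r}$.
This exceeds the sum of (\ref{prob1}) and (\ref{prob2}). We can therefore fix $z$ so that fewer than
$100r\delta(r)$ elements of $S_2$ are bad, $\|z\|_2 \le r^{9/10}\log r$, and
\[
z = A(x_0 + y), \quad\text{where } x_0 \in \Z^r \text{ and } |y| \le r/\log r.
\]
Let $S_0$ be the set of elements of $S_2$ that are not bad. It omits $O(r\delta(r))$ indices in all.

Finally we pass to a lattice point. Put $v = w + y$, so that $|v| \le 7r/\log r$. Independently for each
$j$, round $v_j$ at random to an adjacent integer $v_j'$ with mean $v_j$. Then $|v'|$ has mean $|v|$. By
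Markov's inequality and Lemma \ref{deviation}, there is an outcome with $|v'| \le 14r/\log r$ and
$N_i(A(v' - v)) \le \theta/6$ for all $i \in S_1$. Let $x = x_0 + v'$. Then
\[
Ax = (Aw + z) + A(v' - v),
\]
which gives (\ref{robust}). Also $Ax = z - Ay + Av'$, and therefore
\[
\|Ax\|_1 \le \|z\|_2 + |y| + |v'| \le 16r/\log r. \qedhere
\]
\end{proof}

\section{Minkowski units III: Existence}\label{exist}

We now deal with the indices outside $S_0$. We put $m_i = 0$ for $i > I$.

\begin{theorem}\label{precise}
Let $r \ge 3$ and $\nu = \lceil r\delta(r)\rceil$. Then $\aA$ contains a Minkowski unit $\beta$ for $E$
such that
\begin{equation}\label{new4}
h(\beta) \ll (m_1 + m_2 + \cdots + m_\nu)\max_j h(\eta_j).
\end{equation}
\end{theorem}

\begin{proof}
If $r$ is bounded, or if $I \le \nu$, this follows from Theorem \ref{main1}. So we assume that $I > \nu$
and that $r$ is large, and we take $x$ and $S_0$ from Lemma \ref{most}.

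For $c \in \N^r$ let $Z(c)$ consist of the indices outside $S_0$, together with those $i \in S_0$ for which
\begin{equation}\label{threat}
\sum_{j=1}^r c_jN_i(u_j) > \theta/2.
\end{equation}
The set $Z(c)$ increases with $c$. Let
\[
Q_c(y) = \prod_{i \in Z(c)} P_i(Ay),
\]
which is a product of independent determinants. Call $c$ {\it admissible} if $c \in K\N^r$ and
\[
\rho(c, Q_c) \ge r^{-2|c|/K}.
\]
The point $0$ is admissible. If $c \ne 0$ is admissible, then $|c| \ge K$, and Lemma \ref{density}(i) gives
\[
\frac{|c|^2}{2r} \le \log 2 + \frac{2|c|\log r}{K} \le \frac{3|c|\log r}{K}.
\]
So every admissible point satisfies $|c| \le 6r^{9/10}\log r$. We fix an admissible $c$ with $|c|$ as
large as possible.

By (\ref{columns}), the number of indices satisfying (\ref{threat}) is at most
\[
6\theta^{-1}|c|(\log r)^2 \le 36r^{19/20}(\log r)^3.
\]
Hence $Z(c)$ has $O(\nu)$ elements. As the $m_i$ are nonincreasing, we get
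\begin{equation}\label{degree}
n = \deg Q_c \ll m_1 + \cdots + m_\nu.
\end{equation}
For each $j$ the point $c + Ke_j$ is not admissible. Using Lemma \ref{density}(ii), we find that
\begin{equation}\label{maximal}
\rho(c + Ke_j, Q_c) \le \rho(c + Ke_j, Q_{c + Ke_j}) < r^{-2}\rho(c, Q_c).
\end{equation}

Now let
\[
R = \prod_{j=1}^r (T_j - 1)^{c_j}Q_c.
\]
The operator $T_j - 1$ is $\partial_j$ multiplied by an invertible power series in $\partial_j$. Therefore
$\D(R) = \partial^c\D(Q_c)$. In particular $R \ne 0$, and $\deg R = n - |c|$. The inequality
(\ref{maximal}) says that
\[
\dim\partial_j^K\D(R) < r^{-2}\dim\D(R).
\]
If $a \in \B(R)$ and $a_j \ge K$, then $a - Ke_j$ is the leading exponent of an element of
$\partial_j^K\D(R)$. So the points with $a_j \ge K$ form a proportion less than $r^{-2}$ of $\B(R)$.
Consequently all but a proportion $1/r$ of the points of $\B(R)$ have every coordinate less than $K$.

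For each such point $a$, Lemma \ref{deviation} applies to $\ep a$, where $\ep$ is uniformly distributed
in $\{\pm1\}^r$. By averaging, there is a choice of $\ep$ for which
\[
\Omega = \bigl\{\xi \in \ep\B(R) : N_i(A\xi) \le \theta/6 \text{ for all } i \in S_0\bigr\}
\]
contains a proportion at least $1 - 2/r > \frac12$ of $\ep\B(R)$. Lemma \ref{rank} gives
$\xi, \xi' \in \Omega$ with $R(x + \xi + \xi') \ne 0$. By the definition of $R$, there is then
$b \in \N^r$ with $b \le c$ such that
\[
Q_c(x^*) \ne 0, \quad\text{where } x^* = x + \xi + \xi' + b.
\]
Thus $P_i(Ax^*) \ne 0$ for $i \in Z(c)$. If $i \notin Z(c)$, then $i \in S_0$ and
\[
N_i\bigl(A(\xi + \xi' + b)\bigr) \le \frac{\theta}{6} + \frac{\theta}{6} + \frac{\theta}{2} = \frac{5\theta}{6},
\]
so that $P_i(Ax^*) \ne 0$ by (\ref{robust}). We conclude that $\beta = \eta^{x^*}$ is a Minkowski unit
for $E$.

Both $|\xi|$ and $|\xi'|$ are at most $\deg R = n - |c|$, and $|b| \le |c|$. Hence
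\[
h(\beta) = H\|Ax^*\|_1 \le H\Bigl(\frac{16r}{\log r} + 2n\Bigr).
\]
Since $I > \nu$ we have $r/\log r \le \nu \le m_1 + \cdots + m_\nu$. Now (\ref{new4}) follows from
(\ref{degree}).
\end{proof}

By (\ref{dims}) we have $\sum_i m_i^2 \le r$, and therefore
\[
m_1 + \cdots + m_\nu \le \min\bigl\{\nu m_1, \sqrt{\nu r}\bigr\}.
\]
As $\nu \ll r\delta(r)$, this proves (\ref{new2}). If $G$ is abelian then $m_1 = 1$, and we obtain
(\ref{new3}). This completes the proof of Theorem \ref{main2}.

\section{Minkowski units IV: Lower bounds}\label{lower}

In this section $E = F_l$. Suppose that $\psi : G \to \{\pm1\}$ is the character of a real quadratic
subfield of $l$, and that $\alpha$ is the fundamental unit of that subfield. Then $f_\alpha$ is a nonzero
multiple of $\psi$. We will also use the inequality
\begin{equation}\label{coefficient}
|\langle f, \psi\rangle| \le \|f\|_1.
\end{equation}

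\begin{proof}[Proof of Theorem \ref{main3}(i)]
With $\psi$ and $\alpha$ as above, the units $\eta$ with $\langle f_\eta, \psi\rangle = 0$ form a subgroup
that is stable under $G$. It has rank $r - 1$, because the projection onto $\R\psi$ preserves $V_\Q$. Let
$\eta_2, \dots, \eta_r$ be a basis of this subgroup, and let $\eta_1 = \alpha^N$ with $N \ge 1$. If
$\beta = \eta^x$ is a Minkowski unit, then $x_1 \ne 0$. By (\ref{height}) and (\ref{coefficient}) we get
$h(\beta) \ge h(\eta_1) = Nh(\alpha)$. It remains to take $N$ large.
\end{proof}

For part (ii) we need a short vector that has many multiples far from the integer lattice.

\begin{lemma}\label{badly}
For each integer $d \ge 2$ there is $\omega \in \Q^d$ with $|\omega| < 1$ such that
$|q\omega - p| > 1/24$ for all $p \in \Z^d$ and all integers $q$ with $1 \le |q| \le d^d$.
\end{lemma}

\begin{proof}
We may suppose that $q > 0$. For the norm $|\cdot|$, we must avoid the closed balls of radius $1/(24q)$
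about the points $p/q$ with $|p| \le q$. For a given $q$ the number of these balls is at most
\[
2^d\binom{q+d}{d} \le \Bigl(\frac{2e(q+d)}{d}\Bigr)^d.
\]
Their total volume, divided by that of the unit ball, is at most
\[
\Bigl(\frac{e}{12}\Bigl(\frac1d + \frac1q\Bigr)\Bigr)^d \le \bigl(2\min\{d, q\}\bigr)^{-d}.
\]
The sum of these bounds over $q \le d^d$ is at most $\sum_{q \ge 1}(2q)^{-2} + 2^{-d} < 1$. So a nonempty
open subset of the unit ball remains, and it contains a rational point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(ii)]
By part (i) we may assume that $r$ is large. We have $|G| = r + 1 = 2n$, say, and the nontrivial
characters of $G$ form a basis of $V$. For each of them, $V_\Q \cap \R\psi$ is dense in $\R\psi$. Let $d$
be the least integer with $d^d \ge r$, let $\omega$ be as in Lemma \ref{badly}, and put
$t = \lfloor n/d\rfloor$. Then $t \le n - 1$ and $t \gg r\delta(r)$.

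Fix $\sigma \ne 1$ in $G$, and let $V^+$ and $V^-$ be the subspaces of $V$ on which $\sigma$ acts by $1$
and $-1$. The space $V^-$ has a basis of $n$ functions with $\|\cdot\|_1$-norm $1$ that are supported on
the disjoint cosets $\{g, \sigma g\}$. Since $V^-$ is spanned by characters, we can approximate these
functions to within $\frac12$ by elements $\phi_1, \dots, \phi_n$ of $V^- \cap V_\Q$. Then
\begin{equation}\label{ellone}
\tfrac12|y| \le \Bigl\|\sum_{j=1}^n y_j\phi_j\Bigr\|_1 \le \tfrac32|y| \quad\text{for } y \in \R^n.
\end{equation}
The space $V^+$ is spanned by $n - 1$ characters $\psi_1, \dots, \psi_{n-1}$. Choose $\lambda_i \in [1,2]$
with $\lambda_i\psi_i \in V_\Q$, and put
\[
g_i = \lambda_i\psi_i + \sum_{j=1}^d \omega_j\phi_{(i-1)d+j} \quad\text{if } i \le t, \qquad
g_i = \lambda_i\psi_i \quad\text{if } t < i \le n - 1.
\]
The functions $\phi_1, \dots, \phi_n, g_1, \dots, g_{n-1}$ form a basis of $V_\Q$, and each has
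$\|\cdot\|_1$-norm at most $7/2$. After multiplication by a suitable positive integer $N$, they become
the functions $f_{\eta_1}, \dots, f_{\eta_r}$ attached to independent units.

Let $\beta \in \langle\eta_1, \dots, \eta_r\rangle$ be a Minkowski unit, and write
\[
f = N^{-1}f_\beta = \sum_{i=1}^{n-1} x_ig_i - \sum_{j=1}^n p_j\phi_j
\]
with integers $x_i$ and $p_j$. The conjugates of $f$ span $V$, so
$\langle f, \psi_i\rangle = \lambda_ix_i$ is nonzero for each $i$. If some $|x_i|$ exceeds $r$, then
$\|f\|_1 > r$ by (\ref{coefficient}). Otherwise Lemma \ref{badly} applies to each of $x_1, \dots, x_t$.
Projecting onto $V^-$ and using (\ref{ellone}), we get
\[
\|f\|_1 \ge \bigl\|\tfrac12(f - \sigma f)\bigr\|_1 \ge t/48.
\]
In both cases $h(\beta) \ge (t/168)\max_j h(\eta_j)$, as required.
\end{proof}

\section{Relative units}\label{relative}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $\Gamma = \Aut(l/k)$, $E = E_{l/k}$ and $r = r(l) - r(k)$. For $\sigma \in \Gamma$ the unit
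$\sigma(\eta_j)/\eta_j$ belongs to $E$, and its height is at most $2h(\eta_j)$. For $1 \le t \le r$ let
$W_t \subseteq E \otimes \Q$ be spanned by those of these units that have $j \ge t$. The operator
\[
\frac{1}{|\Gamma|}\sum_{\sigma \in \Gamma}(1 - \sigma)
\]
maps $F_l \otimes \Q$ onto $E \otimes \Q$, and maps $\eta_t, \dots, \eta_{r(l)}$ into $W_t$. Therefore
$\dim W_t \ge r - t + 1$.

So for $t = r, r - 1, \dots, 1$ in turn, we can choose one of the given generators $\gamma_t$ of $W_t$
that is independent of those already chosen. Then $h(\gamma_t) \le 2h(\eta_t)$. By Theorem \ref{main1},
the group $\langle\gamma_1, \dots, \gamma_r\rangle$ contains a Minkowski unit $\gamma$ for $E$ with
\[
h(\gamma) \le \sum_{t=1}^r h(\gamma_t) \le 2\sum_{t=1}^r h(\eta_t). \qedhere
\]
\end{proof}

\end{document}
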